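# Toric steady states for all rate constants: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnston gave a sufficient condition for a mass action network to have toric steady states for all rate constants. It requires a weakly reversible translation that is proper or strongly resolvable and has both deficiencies zero. We replace these hypotheses by a condition that is necessary and sufficient, and that applies to every network. It is a finite linear-algebra condition on ear decompositions of the flux space. It is equivalent to one polynomial identity: on the flux space, the Jacobian determinant equals a generalized tree constant. When it holds, the coefficients of the binomials are subtraction-free rational functions of the rate constants. Deciding the property is in coNP, and takes randomized polynomial time for networks with a deficiency-zero translation. The proof identifies the Jacobian with the canonical form of the flux cone.

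## 1. Introduction

### 1.1 The problem

A network has $m$ species and a set $E$ of $r\ge1$ reactions $y_e\to y'_e$ with $y_e\ne y_e'$. Let $\Gamma$ have columns $y_e'-y_e$, and let $Y$ have columns $y_e$. For rate constants $k\in\mathbb R^E_{>0}$, the mass action system is
$$\dot x=\Gamma\,(k\circ x^Y),$$
where $\circ$ is the entrywise product and $(x^Y)_e=x^{y_e}$. Put
$$s=\operatorname{rank}\Gamma,\qquad L=\ker\Gamma,\qquad n=\dim L=r-s,\qquad L_+=L\cap\mathbb R^E_{>0}.$$
If $L_+$ is empty there is never a positive steady state, so **we assume $L_+\neq\emptyset$ throughout**. We write $\mathbb T=\mathbb C\setminus\{0\}$ and $v^I=\prod_{e\in I}v_e$.

Let $\mathcal I_k\subseteq\mathbb C[x_1^{\pm1},\dots,x_m^{\pm1}]$ be the ideal generated by the entries of $\Gamma(k\circ x^Y)$. We say the network is **toric at $k$** if $\mathcal I_k$ is generated by binomials and has a positive zero. This is the notion of toric steady states from [PDSC], except that components inside coordinate hyperplanes are discarded and a positive steady state is required.

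### 1.2 Previous results

Johnston's main theorem [J14, Theorem 4.1] assumes a weakly reversible translation that is proper or strongly resolvable and has $\tilde\delta=\tilde\delta_K=0$. Section 7 recalls these hypotheses. Claims 1–3 of the theorem say that, for every $k$, the positive steady states are cut out by binomials and form one coset
$$\{x>0:\log x-\log x^*\in\tilde S^\perp\}.$$
Claims 4–5 apply the sign conditions of Müller and Regensburger [MR] to these cosets.

The strongest related results known to us are the following.

* **Translations.** Resolvability was studied further in [J15, TJ]. Johnston, Müller and Pantea [JMP] obtain positive, typically rational, parametrizations when the effective and kinetic deficiencies vanish. Translations are computed by integer programming or enumeration [J15, JB, HHKK, VRH].
* **Binomiality.** Sufficient conditions appear in [PDSC, CoK, PD]. General tests use comprehensive Gröbner systems [RS].
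* **Positive cosets.** Feliu and Henriksson [FH] find the largest torus that preserves all steady state sets. They give necessary conditions, and separate sufficient conditions, for a single coset. Deshpande and Müller [DM] characterize a unique nondegenerate positive coset for all $k$ by local invertibility and properness of a map. This does not decide binomiality.
* **Generic complex solutions.** The generic root count is a tropical intersection number [HR, FHH+]. Checa and Kaihnsa [CK] characterize generic solvability by iterated circuits.

To our knowledge, no structural condition was known to be both necessary and sufficient for a network to be toric at every $k$.

### 1.3 Definitions

**Blocks.** The vectors $d\in\mathbb R^E$ with $d\circ L\subseteq L$ form a unital subalgebra of $\mathbb R^E$. They are therefore exactly the vectors that are constant on the parts of some partition of $E$. We call the parts *blocks*. The same description holds over $\mathbb C$.

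As in [FH], let $\Lambda\subseteq\mathbb Z^m$ be the lattice generated by the differences $y_e-y_f$ with $e,f$ in a common block. Fix a basis $b_1,\dots,b_\rho$ of $\Lambda$ and one base reaction in each block. Let $a_e\in\mathbb Z^\rho$ be the coordinate vector of $y_e-y_{e_0}$, where $e_0$ is the base reaction in the block of $e$. The *reduced exponent matrix* has columns $a_e$.

**Ears.** An *ear decomposition* is an ordered partition $P=(P_1,\dots,P_n)$ of $E$ into $n$ nonempty sets for which there are $g_1,\dots,g_n\in L$ with
$$P_j\subseteq\operatorname{supp}g_j\subseteq P_1\cup\dots\cup P_j .$$
It is *positive* if the $g_j$ can be chosen nonnegative. For example, suppose $L$ is the space of circulations of a digraph. Then each ear is a cycle once the earlier ears are contracted, and positivity means that these cycles are directed.

In each ear pick one reaction $e$, and form $y_f-y_e$ for the other reactions $f$ of that ear. This gives $r-n=s$ *ear differences*. They lie in $\Lambda$ (Section 2). Call $P$ *independent* if they are linearly independent. The *index* of $P$ is then the index in $\Lambda$ of the lattice they generate.

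Up to singleton ears, ear decompositions are the maximal iterated circuits of [CK]. That paper shows that an independent one exists exactly when the system is generically consistent over $\mathbb T$. Our condition is:

> **(E)** Some ear decomposition is independent, and every independent ear decomposition is positive.

**Two polynomials.** Let $C$ be any $s\times r$ matrix with kernel $L$. Fix $u\in\mathbb R^s$ outside the span of any $s-1$ columns of $C$. For a real $s\times r$ matrix $A$, define
$$J_A(v)=\det\big(C\operatorname{diag}(v)A^{\mathsf T}\big),\qquad T(v)=\sum_{B:\ C_B^{-1}u>0}|\det C_B|\;v^B ,$$
where $B$ runs over the column bases of $C$. By (2) below, the restriction of $T$ to $L$ does not depend on $u$. When $\rho=s$ and $A$ is the reduced exponent matrix, we write $J=J_A$.

### 1.4 New results

A rational function is *subtraction-free* if it is a quotient of nonzero polynomials with nonnegative coefficients.

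**Theorem A.**

1. *Suppose (E) holds. Then $\operatorname{rank}\Lambda=s$, and all independent ear decompositions have the same index $\mu$. For every $k>0$, the positive steady states form one nonempty coset $\{x>0:\log x-\log x^*\in\Lambda^\perp\}$. The Jacobian has rank $s$ at each of them.*
2. *For any network, the following are equivalent.*
   * *(a) The network is toric at almost every $k>0$.*
   * *(b) The network is toric at every $k>0$.*
   * *(c) Condition (E) holds with $\mu=1$.*
   * *(d) $\operatorname{rank}\Lambda=s$, and $J=\pm T$ on $L$.*
   * *(e) $\operatorname{rank}\Lambda=s$, and there are subtraction-free $R_1,\dots,R_s$ such that, for every $k>0$,*
$$\mathcal I_k=\langle x^{b_1}-R_1(k),\dots,x^{b_s}-R_s(k)\rangle .$$

Every coset occurs in part 1: take $k=v\circ(x^*)^{-Y}$ with $v\in L_+$. Hence the known sign conditions for cosets [MR, MHR], including Johnston's claims 4–5, apply under (E) with $\tilde S=\operatorname{span}\Lambda$.

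By a *deficiency-zero translation* we mean a digraph with edge set $E$ whose space of circulations is $L$. Its components are strongly connected, because $L_+\neq\emptyset$. Every translation in Johnston's theorem is of this kind. The *tree constant* $K_i(v)$ is the sum of $v^B$ over the spanning trees $B$ of the component of $i$ that are directed towards $i$.

**Theorem B.**

1. *Suppose the network has a deficiency-zero translation. Choose a root $o$ in each component, and let $C$ be the incidence matrix without the root rows. The network is toric at every $k>0$ if and only if $\operatorname{rank}\Lambda=s$ and $J=\pm\prod_oK_o$ on $L$.*
2. *Johnston's hypotheses imply (E) and $\operatorname{span}\Lambda=\tilde S$. If the exponents in his adjustment factors are integers, and in particular if the translation is proper, then $\mu=1$.*
3. *A deficiency-zero translation can be found, or shown not to exist, in polynomial time. If one exists, then (E) and toricity at every $k>0$ can be decided in randomized polynomial time. For arbitrary networks, toricity at every $k>0$ is in coNP.*

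Theorem C in Section 5 decides in the same way when a square system has a positive rational solution formula. Section 8 gives a bimolecular network that satisfies Theorem A(2) but has no deficiency-zero translation.

## 2. Condition (E) as a polynomial identity

### 2.1 Ears and flags

The vectors $g_j$ of an ear decomposition are triangular, so they form a basis of $L$. The space $L_j=\operatorname{span}(g_1,\dots,g_j)$ consists of all vectors of $L$ supported in $P_1\cup\dots\cup P_j$. Also $L_{j-1}=L_j\cap\{v_e=0\}$ for each $e\in P_j$.

Conversely, take a complete flag $0=L_0\subset\dots\subset L_n=L$ in which each step is cut out by a coordinate. It defines an ear decomposition: $P_j$ is the set of coordinates that vanish on $L_{j-1}$ but not on $L_j$. We identify ear decompositions with these flags.

The following are equivalent:

* $P$ is positive;
* each $L_j$ is spanned by a face of the flux cone $L\cap\mathbb R^E_{\ge0}$;
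* each $g_j$ has constant sign on $P_j$.

For the last condition, note that $g_j|_{P_j}$ is unique up to a scalar. If it is positive, then $g_j$ becomes nonnegative after adding a large multiple of the sum of the earlier, already nonnegative, vectors.

Each ear lies in one block. Indeed, the restriction of $g_j$ to a block meeting $P_j$ belongs to $L_j$, so on $P_j$ it is a nonzero multiple of $g_j$. Hence the ear differences lie in $\Lambda$.

### 2.2 Residues

We use standard ideas about canonical forms of polytopes [ABL, BD], and include the proofs.

Let $V$ be an $n$-dimensional real vector space with finitely many nonzero linear forms $\ell_e$ spanning $V^*$. Let $\mathcal A(V)$ be the real span of the forms $d\log\ell_{e_1}\wedge\dots\wedge d\log\ell_{e_n}$, with $\mathcal A(0)=\mathbb R$. These forms have at most simple poles.

Each hyperplane $H=\ker\ell_e$ carries the nonzero restrictions of the linear forms. The residue $\operatorname{Res}_H(\eta\wedge d\log\ell_e)=\eta|_H$ maps $\mathcal A(V)$ to $\mathcal A(H)$. Iterating along a flag $P$ gives a number $\operatorname{Res}_P\omega$.

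Suppose the cone $F=\{v:\ell_e(v)\ge0\ \forall e\}$ has nonempty interior. Call a flag positive if each of its members is spanned by a face of $F$. On the interior of $F$, define
$$\Omega_F=\Big(\int_{F^*}e^{-\xi(v)}\,d\xi\Big)\,dv .$$
Here $F^*$ is the cone generated by the $\ell_e$, and $dv$, $d\xi$ are dual volume elements. This determines $\Omega_F$ up to sign.

**Lemma 1.**

1. *$\Omega_F\in\mathcal A(V)$. Its residue is $\pm1$ at positive flags and $0$ at all other flags.*
2. *If $\omega\in\mathcal A(V)$ has residue $0$ at every nonpositive flag, then $\omega$ is a constant multiple of $\Omega_F$.*

*Proof.* (1) Triangulate $F^*$ using only its extreme rays, which are the facet normals of $F$. A simplicial cone with positively ordered generators $\ell_1,\dots,\ell_n$ contributes $d\log\ell_1\wedge\dots\wedge d\log\ell_n$. So $\Omega_F\in\mathcal A(V)$, and it has poles only on facet hyperplanes.

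Let $H=\ker\ell$ be a facet hyperplane. The simplicial cones that contain $\ell$ project along $\ell$ onto a triangulation of the dual cone of $F\cap H$. Hence $\operatorname{Res}_H\Omega_F=\pm\Omega_{F\cap H}$. Induction on $n$ finishes the proof.

(2) Let $n\ge1$. A form in $\mathcal A(V)$ whose residues $\operatorname{Res}_H$ all vanish has no poles. Its coefficient is then a polynomial that is homogeneous of degree $-n$, so the form is zero. By induction, a form whose flag residues all vanish is zero. This step does not use $F$.

We now prove the claim by induction on $n$. It is trivial for $n\le1$. If $H$ is not a facet hyperplane, every flag through $H$ is nonpositive, so $\operatorname{Res}_H\omega=0$. If $H$ is a facet hyperplane, induction gives $\operatorname{Res}_H\omega=\lambda_H\operatorname{Res}_H\Omega_F$ for a constant $\lambda_H$.

Suppose the facets in $H=\ker\ell$ and $H'=\ker\ell'$ share a face of codimension two. No third facet hyperplane contains $Z=H\cap H'$. So both $\omega$ and $\Omega_F$ have the form $\phi\,dv/(\ell\ell')$ with $\phi$ regular at a general point of $Z$. Both therefore satisfy
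$$\operatorname{Res}_Z\operatorname{Res}_H=-\operatorname{Res}_Z\operatorname{Res}_{H'}.$$
This double residue is nonzero for $\Omega_F$, so $\lambda_H=\lambda_{H'}$.

The adjacency graph of the facets is connected, so all $\lambda_H$ equal one number $\lambda$. All residues of $\omega-\lambda\Omega_F$ vanish, so this form is zero. ∎

### 2.3 The identity

For a real $s\times r$ matrix $A$ with columns $a_e$, put
$$M_P=[\,\mathbf 1_{P_1},\dots,\mathbf 1_{P_n},\,-A^{\mathsf T}\,],\qquad \mu_A(P)=|\det M_P| .$$
Subtracting rows within each ear shows that $\mu_A(P)$ is the absolute determinant of the $s$ ear differences formed from the $a_e$.

**Proposition 2.** *We have $\mu_A(P)=0$ for every nonpositive $P$ if and only if $J_A=\lambda T$ on $L$ for some $\lambda\in\mathbb R$. In that case $\mu_A(P)=|\lambda|$ for every positive $P$.*

*Proof.* Let the columns of $G$ be a basis of $L$. For an $r\times s$ matrix $N$, both $\det[G,N]$ and $\det(CN)$ are nonzero alternating forms in the classes of the columns of $N$ in $\mathbb R^E/L$. After rescaling $G$, we may therefore assume
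$$\det[G,N]=\det(CN)\quad\text{for all }N. \tag{1}$$
In particular $|\det G_I|=|\det C_{E\setminus I}|$, where $G_I$ consists of the rows $G_e$ with $e\in I$. Use the coordinates on $L$ given by $G$. Apply Section 2.2 to $V=L$ and $\ell_e(v)=v_e$, so that $F$ is the flux cone.

The polyhedron $\{p\ge0:Cp=u\}$ is nonempty because $L_+\neq\emptyset$. It is simple by the choice of $u$, and its recession cone is $F$. Its vertices correspond to the bases $B$ with $C_B^{-1}u>0$. The inner normal cone at such a vertex is generated by the $G_e$ with $e\notin B$. These normal cones cover $F^*$ and have disjoint interiors. Hence, for $v\in L_+$,
$$\int_{F^*}e^{-\xi(v)}\,d\xi=\sum_{B:\ C_B^{-1}u>0}\frac{|\det G_{E\setminus B}|}{v^{E\setminus B}}=\frac{T(v)}{v^E}. \tag{2}$$

On the other hand, (1) gives
$$\omega_A:=\frac{J_A(v)}{v^E}\,dv=\det\big[\operatorname{diag}(v)^{-1}G,\ A^{\mathsf T}\big]\,dv. \tag{3}$$
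Laplace expansion along the first $n$ columns yields
$$\omega_A=\sum_{|I|=n}\pm\det(A_{E\setminus I})\bigwedge_{e\in I}d\log v_e\ \in\mathcal A(L).$$

We claim that the residue of $\bigwedge_{e\in I}d\log v_e$ at $P$ is the minor of $[\mathbf 1_{P_1},\dots,\mathbf 1_{P_n}]$ on the rows $I$. Both numbers vanish unless $|I\cap P_n|=1$. In that case, take the first residue, expand the minor along its last column, and use induction.

Reversing the Laplace expansion now gives $|\operatorname{Res}_P\omega_A|=\mu_A(P)$. The proposition follows from Lemma 1 and (2). ∎

## 3. Positive solutions

In Sections 3–5, $A$ is any integer $s\times r$ matrix. We study the square system
$$C(k\circ z^A)=0,\qquad z\in\mathbb T^s. \tag{S}$$
In these sections, $P$ is called independent if $\mu_A(P)\ne0$. A solution $z$ is nondegenerate exactly when $J_A(k\circ z^A)\neq0$.

For $k>0$, the positive solutions $z=e^\xi$ correspond to the preimages of $\log k$ under
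$$\Psi_A:L_+\times\mathbb R^s\to\mathbb R^E,\qquad \Psi_A(v,\xi)=\log v-A^{\mathsf T}\xi .$$
By (3), the Jacobian determinant of $\Psi_A$ is $(-1)^sJ_A(v)/v^E$.

Global inversion is applied to such maps in [MHR, DM]. Here the identity of Proposition 2 supplies a uniform estimate.

**Proposition 3.** *Suppose $J_A=\lambda T$ on $L$ with $\lambda\ne0$. For every $k>0$, system (S) has exactly one positive solution, and it is nondegenerate. Moreover, there is $\delta>0$, independent of $k$, such that this solution continues holomorphically, with values in $\mathbb T^s$, to all parameters $k\circ e^\eta$ with $\eta\in\mathbb C^E$ and $\|\eta\|<\delta$.*

*Proof.* The set $X=\log L_+\times\mathbb R^s$ is a closed connected submanifold of $\mathbb R^E\times\mathbb R^s$, so it is complete. Its tangent space at $(\log v,\xi)$ is $L_v\times\mathbb R^s$, where $L_v=\operatorname{diag}(v)^{-1}L$. Viewed on $X$, the map $\Psi_A$ has differential
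$$D_v(p,\xi')=p-A^{\mathsf T}\xi'.$$

Any $n$ rows of $G$ generate a cone inside $F^*$. So (2) gives $|\det G_I|/v^I\le T(v)/v^E$ for every $I$. By Cauchy–Binet, the columns of $\operatorname{diag}(v)^{-1}G$ span a parallelepiped of volume at most $\binom rn^{1/2}\,T(v)/v^E$. Together with (3), this shows that in orthonormal bases
$$|\det D_v|\ge|\lambda|\binom rn^{-1/2}.$$
Since also $\|D_v\|\le1+\|A\|$, the norms $\|D_v^{-1}\|$ are bounded uniformly in $v$.

By Hadamard's theorem, a local diffeomorphism from a complete connected Riemannian manifold to $\mathbb R^E$ with uniformly bounded inverse differential is a covering map. It is therefore a diffeomorphism. This proves the first assertion.

Now let $z$ be the positive solution for $k$, and let $v=k\circ z^A$. On the complexification of $L_v\times\mathbb R^s$, consider
$$(p,\xi')\mapsto\log(\mathbf 1+p)-A^{\mathsf T}\xi'.$$
Its derivative at $0$ is $D_v$. Its second derivatives on $\|p\|\le\frac12$ are bounded independently of $v$. The inverse function theorem thus gives a holomorphic inverse $\eta\mapsto(p,\xi')$ on a ball whose radius $\delta<\pi$ does not depend on $v$. Finally,
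$$(k\circ e^\eta)\circ(z\circ e^{\xi'})^A=v\circ(\mathbf 1+p)\in L\otimes\mathbb C,$$
so $z\circ e^{\xi'}$ is the required solution. ∎

## 4. Counting complex solutions

The next lemma is a Viro-type count, close to the tropical formulas in [HR, FHH+]. We prove the form that we need.

Let $w\in\mathbb R^E$. For an independent $P$, write uniquely
$$w=\sum_j\alpha_j\mathbf 1_{P_j}-A^{\mathsf T}\xi .$$
Call $P$ *active* for $w$ if $\alpha_1<\dots<\alpha_n$. Call $w$ *generic* if both of the following hold:

* $w\notin\operatorname{im}M_P$ for every dependent $P$;
* the $\alpha_j$ are distinct for every independent $P$.

The nongeneric $w$ lie in finitely many hyperplanes. So each independent $P$ is active for some generic $w$.

**Lemma 4.** *Let $w$ be generic, let $c\in\mathbb R^E_{>0}$, and put $k_e=c_e\varepsilon^{w_e}$. For all small $\varepsilon>0$, system (S) has exactly $\sum_{P\ \mathrm{active}}\mu_A(P)$ solutions, all nondegenerate. The number of positive solutions equals the number of active positive $P$.*

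*Proof.* **Construction.** Let $P$ be active, with basis $g_1,\dots,g_n$. Substitute $z_i=\varepsilon^{\xi_i}\zeta_i$. Then (S) says that $k\circ z^A=\sum_i\varepsilon^{\alpha_i}\theta_ig_i$ for a unique $\theta\in\mathbb C^n$. That is,
$$c_e\zeta^{a_e}=\theta_jg_{j,e}+\sum_{i>j}\varepsilon^{\alpha_i-\alpha_j}\theta_ig_{i,e}\qquad(e\in P_j). \tag{4}$$

At $\varepsilon=0$ this is a binomial system in $(\theta,\zeta)\in\mathbb T^r$ with exponent matrix $M_P$. It has exactly $\mu_A(P)$ solutions, all nondegenerate. A solution with $\zeta>0$ exists exactly when each $g_j$ has constant sign on $P_j$, that is, when $P$ is positive. Taking logarithms shows that it is then unique.

By the implicit function theorem, each solution continues to a locally unique solution for small $\varepsilon$. Up to row and column scalings, the Jacobian of (4) is $[g_1,\dots,g_n,\operatorname{diag}(k\circ z^A)A^{\mathsf T}]$. By (1), the resulting solutions of (S) are nondegenerate.

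A solution with $\zeta>0$ stays real by local uniqueness, and so stays positive. The other solutions stay nonpositive, because $\mathbb R^s_{>0}$ is closed in $\mathbb T^s$. For the solutions obtained from $P$, the number $|k_ez^{a_e}|$ has exact order $\varepsilon^{\alpha_j}$ on $P_j$. These orders determine $P$, so different $P$ give different solutions.

**Completeness.** Suppose there is a further solution $z$ along a sequence $\varepsilon\to0$. Put $v=k\circ z^A$. We build a flag, starting from $L_n=L$. Among the coordinates that do not vanish identically on $L_j$, choose $e_j$ with $t_j=|v_{e_j}|$ minimal. Let $L_{j-1}$ be the kernel of this coordinate on $L_j$. Then $t_1\ge\dots\ge t_n$. Pass to a subsequence on which these choices are constant, and let $P$ be the resulting ear decomposition.

For $e\in P_j$, the coordinate $e$ on $L$ is a fixed linear combination of the coordinates $e_j,\dots,e_n$. Hence $t_j\le|v_e|=O(t_j)$, and
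$$w\log\varepsilon=M_P(\log t,\log|z|)+O(1).$$
Dividing by $\log\varepsilon$ shows that $w\in\operatorname{im}M_P$. So $P$ is independent, and
$$(\log t,\log|z|)=(\alpha,\xi)\log\varepsilon+O(1).$$

The $t_j$ are nonincreasing and the $\alpha_j$ are distinct, so $P$ is active. The vector $\zeta$ stays in a compact subset of $\mathbb T^s$. Reading (4) from $j=n$ downwards shows that $\theta$ is bounded. Any limit point of $(\theta,\zeta)$ solves (4) at $\varepsilon=0$. By local uniqueness, $z$ is one of the solutions already counted for some terms of the sequence, a contradiction. ∎

## 5. Positive rational solutions

We need a result of Handelman [H]. We include a short derivation from Pólya's theorem. That theorem says that a form which is positive on the standard simplex has nonnegative coefficients after multiplication by a high power of the sum of the variables.

**Lemma 5.** *Let $f=\sum_{\beta\in\mathcal S}f_\beta k^\beta$ be a real polynomial with support $\mathcal S$. Suppose that its truncation to each face of its Newton polytope, including the whole polytope, is positive for $k>0$. Then $f$ is subtraction-free.*

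*Proof.* Let $W$ be the set of points of the standard simplex in $\mathbb R^{\mathcal S}$ that satisfy all homogeneous polynomial relations among the monomials $k^\beta$. By the orbit decomposition of a projective toric variety, each $t\in W$ is supported on a face, and is proportional there to $(k^\beta)$ for some $k\in\mathbb T^E$. Taking absolute values, we may assume $k>0$. So $\phi(t)=\sum f_\beta t_\beta$ is positive on $W$.

Let $q$ be the sum of the squares of finitely many such relations, of a common degree $d\ge1$, that cut out $W$ in the simplex. By compactness, the form $\phi\cdot(\sum t_\beta)^{2d-1}+Mq$ is positive on the simplex for large $M$. Apply Pólya's theorem and substitute $t_\beta=k^\beta$, which sends $q$ to zero. Then $(\sum k^\beta)^Nf$ has nonnegative coefficients for some $N$. ∎

**Theorem C.** *For system (S), the following are equivalent.*

* *(i) Some tuple of rational functions of $k$ is a positive solution for almost every $k>0$.*
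* *(ii) For almost every $k>0$, there is exactly one solution in $\mathbb T^s$, and it is positive.*
* *(iii) Some $P$ is independent, and every independent $P$ is positive and has $\mu_A(P)=1$.*
* *(iv) $J_A=\pm T$ on $L$.*
* *(v) There is a tuple $R$ of subtraction-free functions such that, for every $k>0$, the point $R(k)$ is the only solution in $\mathbb T^s$ and is nondegenerate.*

*Proof.* Let $\mathcal X\subseteq\mathbb T^E\times\mathbb T^s$ be the set of pairs $(k,z)$ that satisfy (S). The substitution $v=k\circ z^A$ identifies it with $((L\otimes\mathbb C)\cap\mathbb T^E)\times\mathbb T^s$. So $\mathcal X$ is irreducible of dimension $r$.

Let $\pi:\mathcal X\to\mathbb T^E$ be the projection. There are an integer $d\ge0$ and a nonzero polynomial $h$ such that (S) has exactly $d$ solutions whenever $h(k)\neq0$. Moreover, $d=1$ exactly when $\pi$ is birational.

For generic $w$, we can choose $c>0$ so that $h(c\circ\varepsilon^w)\ne0$ for all small $\varepsilon$. Lemma 4 then gives
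$$d=\sum_{P\text{ active for }w}\mu_A(P). \tag{5}$$

**(i)⇒(ii).** The tuple defines a rational section of $\pi$. Its image has dimension $r$, so it is dense in $\mathcal X$. Thus $\pi$ is birational, and (ii) follows.

**(ii)⇒(iii).** Here $d=1$, so some $P$ is independent by (5). Let $P$ be any independent ear decomposition, and choose a generic $w$ for which it is active. The solutions in Lemma 4 are nondegenerate. So if there are two of them, or a nonpositive one, the same is true for an open set of $k>0$. This is excluded by (ii). Hence $P$ is the only active decomposition, $\mu_A(P)=1$, and $P$ is positive.

**(iii)⇔(iv).** This follows from Proposition 2, since positive flags exist.

**(iv)⇒(v).** By (iii), every active $P$ is positive. By Proposition 3 and Lemma 4, exactly one $P$ is active for each generic $w$. So (5) gives $d=1$. The inverse of $\pi$ is then a tuple $R$ of rational functions. They have real coefficients, because they are real at almost every $k>0$.

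Fix any $k>0$, and suppose there is a solution $z'$ other than the positive one. Since $\mathcal X$ is irreducible, $(k,z')$ is a limit of points of $\mathcal X$ with $h\ne0$. The positive solution also continues to all nearby parameters. So some parameter with $h\ne0$ has two solutions, contradicting $d=1$. Hence the positive solution is the only one.

Write $R_i=f/g$ with coprime real polynomials $f$ and $g$. Let $\delta$ be as in Proposition 3, and put
$$\Sigma=\{k\circ e^\eta:k>0,\ \eta\in\mathbb C^E,\ \|\eta\|<\delta\}.$$
Locally on $\Sigma$ we have $f=z_ig$, where $z_i$ is holomorphic and nowhere zero. So $f$ and $g$ have the same zeros in $\Sigma$. A nonempty zero set of $g$ has codimension one, whereas the common zeros of coprime polynomials have codimension at least two. Therefore neither polynomial vanishes on $\Sigma$. In particular, $R(k)$ is the positive solution for every $k>0$, and we may assume $f,g>0$ there.

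The set $\Sigma$ is open, connected, and invariant under multiplication by positive vectors. Every face truncation of $f$ is a locally uniform limit, as $\varepsilon\to0$, of functions $\varepsilon^{-a}f(\varepsilon^w\circ k)$. By Hurwitz's theorem it has no zero in $\Sigma$. It is therefore positive for $k>0$. The same holds for $g$. By Lemma 5, $R_i$ is subtraction-free.

**(v)⇒(i)** is immediate. ∎

Theorem C also applies to networks that are not toric. Choose $s$ species as unknowns, and absorb the other concentrations into $k$. Apply the theorem to the corresponding rows of $Y$. It decides whether the steady state equations can be solved for the chosen species as positive rational functions of the other species and of $k$. The parametrization theorems of [TG, JMP] give sufficient conditions for conclusions of this kind.

## 6. Proof of Theorem A

Let $A$ be the reduced exponent matrix. The space $L$ splits over the blocks, so we may take $C$ block diagonal. Changing $C$ multiplies $J$ and $T|_L$ by the same factor, up to sign.

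Divide the equations of each block by the monomial of its base reaction. This shows that
$$\mathcal I_k=\langle C(k\circ z^A)\rangle,\qquad\text{where } z_i=x^{b_i}\ \ (1\le i\le\rho). \tag{6}$$
The homomorphism $x\mapsto z$ maps $\mathbb T^m$ onto $\mathbb T^\rho$, and $\mathbb R^m_{>0}$ onto $\mathbb R^\rho_{>0}$. We call $C(k\circ z^A)=0$ the *reduced system*.

**Part 1.** An independent ear decomposition shows that $\rho\ge s$.

For each set $\sigma$ of $s$ species, let $Y_\sigma$ consist of the corresponding rows of $Y$. By (E), $\mu_{Y_\sigma}(P)=0$ for every nonpositive $P$. Proposition 2 gives $J_{Y_\sigma}=\lambda_\sigma T$ on $L$. The constants $\lambda_\sigma$ are not all zero, since some $P$ is independent.

The numbers $J_{Y_\sigma}(v)$ are the maximal minors of $C\operatorname{diag}(v)Y^{\mathsf T}$. So, for $v\in L_+$, this matrix has rank $s$, and its kernel does not depend on $v$. If $\xi$ lies in this kernel, then $(Y^{\mathsf T}\xi)\circ v\in L$ for all $v\in L_+$, and hence for all $v\in L$. Thus $Y^{\mathsf T}\xi$ is constant on blocks, which means $\xi\perp\Lambda$. It follows that $\rho\le s$.

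So $\rho=s$, and $\mu_A(P)$ is the index of each independent $P$. Propositions 2 and 3, together with (6), give the remaining assertions.

**Part 2.** The equivalence (c)⇔(d) follows from part 1 and Proposition 2.

Assume (d). By Theorem C, the reduced system has the single nondegenerate zero $R(k)$. It therefore generates the maximal ideal $\langle z_i-R_i(k)\rangle$ of $\mathbb C[z^{\pm1}]$. With (6), this gives (e). The implications (e)⇒(b)⇒(a) are clear.

It remains to prove (a)⇒(d). For a torsion point $\tau\ne\mathbf 1$ of $\mathbb T^\rho$, let
$$N_\tau=\{v\in L:\tau^A\circ v\in L\otimes\mathbb C\}.$$
This is a proper subspace of $L$. Otherwise $\tau^A$ would be constant on blocks, and so equal to $\mathbf 1$, because $a_e=0$ for each base reaction. That is impossible, since the $a_e$ generate $\mathbb Z^\rho$. The countable union $N=\bigcup_\tau N_\tau$ therefore has measure zero in $L$.

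Suppose the network is toric at $k$. The zero set of $\mathcal I_k$ is a coset of an algebraic subgroup of $\mathbb T^m$. So the solution set of the reduced system is a coset $z\circ H$, where $z>0$ and $H$ is an algebraic subgroup of $\mathbb T^\rho$. If $H$ is nontrivial, it contains a nontrivial torsion point, and then $k\circ z^A\in N$. We have shown:

> (∗) If the network is toric at $k$, and $z$ is a positive solution of the reduced system with $k\circ z^A\notin N$, then $z$ is its only solution in $\mathbb T^\rho$.

Consider the map $\Psi_A:L_+\times\mathbb R^\rho\to\mathbb R^E$, defined as in Section 3. By (a), its image has full measure. By Sard's theorem, it is a submersion on some nonempty open set. Hence $n+\rho\ge r$, that is, $\rho\ge s$.

On that open set, preimages of null sets are null. So it contains a point $(v,\xi)$ with $v\notin N$ for which the network is toric at the corresponding $k$. By (∗), the $s$ equations of the reduced system then have an isolated zero in $\mathbb T^\rho$. Krull's principal ideal theorem gives $\rho\le s$.

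Thus $\rho=s$, and $\Psi_A$ is a smooth map between manifolds of equal dimension. It sends the null set $(N\cap L_+)\times\mathbb R^s$ to a null set. By (a) and (∗), condition (ii) of Theorem C holds. That theorem gives (d). ∎

## 7. Proof of Theorem B

**Part 1.** Give each column of the incidence matrix the entry $-1$ at its tail and $+1$ at its head. Take $u=-\mathbf 1$. The bases $B$ are the spanning forests, and $|\det C_B|=1$.

The vector $C_B^{-1}u$ is the flow on $B$ that sends one unit from every nonroot vertex to its root. It has no zero entry, so $u$ is admissible. It is positive exactly when all edges of $B$ point towards the roots. Hence $T=\prod_oK_o$, and Theorem A applies.

**Part 2.** Write $t(e)$ for the tail of $e$. Johnston's hypotheses provide a deficiency-zero translation, a kinetic complex $\hat y_i$ at each vertex, and a set of *improper* reactions, with the following properties.

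* The differences of kinetic complexes within components span a space $\tilde S$ of dimension $s$. This is $\tilde\delta_K=0$.
* We have $y_e=\hat y_{t(e)}+\sum_ic_{ei}\hat y_i$. For each $e$, the $c_{ei}$ sum to zero over every component, and they vanish unless $e$ is improper. This is weak resolvability.
* The adjustment factors $\prod_iK_i(\kappa)^{c_{ei}}$ do not depend on $\kappa_f$ for any improper $f$. This is strong resolvability.

For a proper translation there are no improper reactions.

Index the coordinates of $\mathbb R^s$ by the nonroot vertices. Let $\epsilon_i$ be the unit vectors, and put $\epsilon_o=0$ for each root $o$. Let $A^0$ have columns $\epsilon_{t(e)}$, and let $A^1$ have columns $\epsilon_{t(e)}+\sum_ic_{ei}\epsilon_i$. The matrix $C\operatorname{diag}(v)(A^0)^{\mathsf T}$ is the reduced Kirchhoff matrix. So $J_{A^0}=\pm T$ by the matrix-tree theorem.

Take $(v,\xi)\in L_+\times\mathbb R^s$, and set $\xi_o=0$ at the roots. Define
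$$\log\kappa=\Psi_{A^0}(v,\xi),\qquad \log k=\Psi_{A^1}(v,\xi).$$
The vector with entries $v_e=\kappa_e\exp(\xi_{t(e)})$ is a circulation. By the matrix-tree theorem, $\exp(\xi_i)$ is therefore proportional to $K_i(\kappa)$ on each component. Hence
$$\log k_e=\log\kappa_e-\sum_ic_{ei}\log K_i(\kappa).$$

By strong resolvability, this map $\log\kappa\mapsto\log k$ fixes the proper coordinates and shifts the improper ones by functions of the proper ones. Its Jacobian determinant is $1$. The chain rule and (3) give $J_{A^1}=J_{A^0}=\pm T$ on $L$. By Proposition 2, $\mu_{A^1}(P)$ is $1$ for positive $P$ and $0$ otherwise.

Let $U:\tilde S\to\mathbb R^s$ be the isomorphism that sends $\hat y_i-\hat y_o$ to $\epsilon_i$, where $o$ is the root of $i$. For $e,f$ in one component, $y_e-y_f$ lies in $\tilde S$, and $U$ maps it to the difference of the corresponding columns of $A^1$. Every block lies in one component. So $\Lambda\subseteq\tilde S$, and $P$ is independent exactly when $\mu_{A^1}(P)\ne0$. This proves (E) and $\operatorname{span}\Lambda=\tilde S$.

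If the $c_{ei}$ are integers, then $U\Lambda\subseteq\mathbb Z^s$. The ear differences of a positive $P$ map to a basis of $\mathbb Z^s$, so they generate $\Lambda$. Thus $\mu=1$.

**Part 3.** Linear programming finds a rational $v^0\in L_+$, or shows that none exists. The blocks can be read from the reduced row echelon form of $\Gamma$. A basis of $\Lambda$ comes from a Hermite normal form. All of this takes polynomial time [S].

After reordering columns, write the nonzero rows of the echelon form as $[\mathrm{Id},N]$. The space $L$ is the circulation space of a digraph exactly when $N$ is a network matrix. Network matrices can be recognized, and a digraph constructed, in polynomial time [S, §20.1].

Given such a digraph, check that $\rho=s$. Both $J$ and $T$ are now determinants, up to sign. Compute $\lambda=J(v^0)/T(v^0)$, and evaluate $J-\lambda T$ at a random point of $L$. This polynomial has degree at most $s$, so the Schwartz–Zippel lemma gives a polynomial-time identity test. Condition (E) holds exactly when $J=\lambda T$ on $L$ and $\lambda\ne0$. In that case $\mu=|\lambda|$.

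Finally, consider an arbitrary network. By Proposition 2, condition (c) of Theorem A is equivalent to the following two statements together:

* the ear differences of every positive $P$ form a basis of $\Lambda$;
* every nonpositive $P$ is dependent.

A single ear decomposition certifies failure, and it can be checked in polynomial time. ∎

## 8. Examples and scope

**Example 1: a toric network with no deficiency-zero translation.** Consider the bimolecular network
$$X_1\xrightarrow{k_1}X_4,\qquad X_2\xrightarrow{k_2}X_3,\qquad 0\xrightarrow{k_3}X_1+X_2,\qquad X_3\xrightarrow{k_4}X_1+X_4,$$
$$X_4\xrightarrow{k_5}X_2+X_3,\qquad X_1+X_4\xrightarrow{k_6}X_1,\qquad X_2+X_3\xrightarrow{k_7}X_2 .$$
Here $s=4$, there is one block, $\Lambda=\mathbb Z^4$, and
$$L=\{(p,\ q,\ t,\ p-t,\ q-t,\ 2p-q,\ 2q-p)\}.$$

The flux cone is a cone over a pentagon. Its facets are given by $v_3,v_6,v_4,v_5,v_7$, in cyclic order. Take $C=\Gamma$, and evaluate (2) by triangulating the dual cone from $v_3$. On $L$ this gives
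$$T=v_1v_2(v_5v_7+v_6v_7+v_4v_6).$$
A direct computation gives
$$J=v_1v_2(v_4+v_7)(v_5+v_6)-v_4v_5(2v_1-v_6)(2v_2-v_7).$$
On $L$, both equal $pq(3pq-pt-qt)$. So the network is toric at every $k$.

Explicitly, put $a=k_3k_6/(k_1k_5)$ and $b=k_3k_7/(k_2k_4)$. The only steady state in $\mathbb T^4$ is
$$x_3=\frac{k_3(3+a)}{k_4(a+2b+ab)},\quad x_4=\frac{k_3(3+b)}{k_5(2a+b+ab)},\quad x_1=\frac{k_3+k_4x_3}{k_1},\quad x_2=\frac{k_3+k_5x_4}{k_2}.$$

Three standard criteria fail for this network.

* The vector $(2,1,0,2,1,3,0)\in L$ has minimal support and is not a multiple of a $\{0,\pm1\}$-vector. So $L$ is not a circulation space, and the deficiency-zero theorems of [J14, JMP] apply to no translation.
* The seven sources are distinct, and $L$ has no basis with disjoint supports. So the kernel criterion [PDSC, Theorem 3.3] does not apply.
* As a polynomial on $\mathbb R^7$, $J$ contains the terms $-3v_1v_2v_4v_5$ and $+v_1v_2v_6v_7$. So the injectivity criterion [MFR+] does not apply.

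**Example 2: the index can exceed one under Johnston's hypotheses.** Consider
$$0\xrightarrow{k_1}X_1,\quad 2X_1\xrightarrow{k_2}X_1,\quad X_2\xrightarrow{k_3}X_3,\quad X_1+X_2\xrightarrow{k_4}X_1+X_4,\quad X_4\xrightarrow{k_5}X_3,\quad X_3\xrightarrow{k_6}X_2 .$$
Subtract $X_1$ from both sides of reactions 2 and 4, and use the kinetic complexes $0,2X_1,X_2,X_3,X_4$. The translation is weakly reversible and has both deficiencies zero. Only reaction 4 is improper, and its adjustment factor is $(k_1/k_2)^{1/2}$. So Johnston's hypotheses hold.

However, the ear decomposition $(\{1,2\},\{3,6\},\{4,5\})$ has index $2$. The zeros of $\mathcal I_k$ are given by
$$x_1=\pm\sqrt{k_1/k_2},\qquad \frac{x_3}{x_2}=\frac{k_3+k_4x_1}{k_6},\qquad \frac{x_4}{x_2}=\frac{k_4x_1}{k_5}.$$
For generic $k$ they do not form a coset, so the ideal is not binomial. When the adjustment exponents are fractional, claims 1–2 of [J14, Theorem 4.1] must therefore be read as statements about the positive steady state set. Theorem A(1) generalizes that reading. Theorem A(2) determines exactly when the statement about $\mathcal I_k$ holds.

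**Scope.** Condition (E) is not necessary for the weaker property that the positive steady states alone form a coset. The network $0\rightleftarrows X$, $2X\to X$ violates (E), yet it always has exactly one positive steady state, given by a square root. We also leave open whether (E) can be decided in polynomial time for networks without a deficiency-zero translation.
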